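# A short proof of Pitts's Cartan envelope theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitts proved that a regular inclusion of unital C\*-algebras has a Cartan envelope if and only if it has a faithful unique pseudo-expectation. He also characterized this by ideal intersection properties, and showed that the envelope is unique and minimal. We give a short proof of the whole theorem from textbook facts about completely positive maps and injective envelopes. Existence, minimality and uniqueness are three applications of one proposition.

## 1. Introduction

### The theorem

An *inclusion* $(A,D)$ is a unital C\*-algebra $A$ with an abelian C\*-subalgebra $D$ containing the unit. Its *normalizers* form the $*$-semigroup
$$N(A,D)=\{v\in A:\ v^*Dv\cup vDv^*\subseteq D\}.$$
The inclusion is *regular* if $N(A,D)$ has dense span. It is a *Cartan pair* if, in addition, $D$ is maximal abelian and there is a faithful conditional expectation $A\to D$. A containment $B\subseteq A$ of C\*-algebras is *essential* if every nonzero closed two-sided ideal of $A$ meets $B$ nontrivially.

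Let $I=I(D)\supseteq D$ be the injective envelope of $D$. A *pseudo-expectation* for $(A,D)$ is a completely positive (cp) map $A\to I$ fixing $D$ pointwise. We say that $(A,D)$ has a *faithful unique pseudo-expectation* if it has exactly one pseudo-expectation and that one is faithful.

A $*$-homomorphism between inclusions is *regular* if it maps normalizers to normalizers. A *Cartan package* $(C_1,D_1,\alpha)$ for a regular inclusion $(C,D)$ consists of a Cartan pair $(C_1,D_1)$, with expectation $\mathbb E_1$, and a regular $*$-monomorphism $\alpha:C\to C_1$ such that
$$D_1=C^*(\mathbb E_1(\alpha(C))),\qquad C_1=C^*(\alpha(C)\cup D_1).$$
It is a *Cartan envelope* if $\alpha(D)\subseteq D_1$ is essential.

Every regular homomorphism $\alpha$ maps $D$ into $D_1$, because $\alpha(d^*d)=\alpha(d)^*1\alpha(d)\in D_1$. In a package, $\alpha(1)$ is therefore a unit for the generators of $C_1$, so $\alpha(1)=1$. We identify $C$ with $\alpha(C)$ when convenient.

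**Theorem** (Pitts [7, Theorem 5.2]). *For a regular inclusion $(C,D)$, with $D^c=D'\cap C$, the following are equivalent.*

- **(a)** *$(C,D)$ has a Cartan envelope.*
- **(b)** *$(C,D)$ has a faithful unique pseudo-expectation.*
- **(c)** *$D^c$ is abelian, and both $D\subseteq D^c$ and $D^c\subseteq C$ are essential.*

*When these conditions hold, so do the following.*

**Uniqueness.** *If $(C_j,D_j,\alpha_j)$, $j=1,2$, are Cartan envelopes, there is a unique regular $*$-isomorphism $\psi:C_1\to C_2$ with $\psi\alpha_1=\alpha_2$.*

**Minimality.** *If $(C_1,D_1,\alpha)$ is a Cartan package, there is an ideal $J\subseteq C_1$ with $J\cap\alpha(C)=0$ such that $(C_1/J,\ D_1/(J\cap D_1),\ q\alpha)$ is a Cartan envelope, where $q$ is the quotient map.*

### Previous proofs

Cartan pairs are due to Renault [10] and pseudo-expectations to Pitts [6]. The proof of the theorem in [7, §5] rests on the structure theory of [6] and on results of Pitts and Zarikian [9].

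Pitts later extended the theorem to non-unital inclusions [8]. The treatment there takes about fourteen pages after the preliminaries. I know of no other proof of the full theorem. The present paper concerns the unital theorem as stated above, with no separability assumption.

### What is new

The contribution is the proof. It replaces the main tools of [7] as follows.

| Step | In [7] | Here |
|---|---|---|
| Uniqueness of pseudo-expectations | Frolík decompositions, through [6, Theorem 3.5] | One commutator identity (Lemma 3) |
| Invariance under normalizers | Extension of partial automorphisms to $I(D)$ and [6, Proposition 3.14, Theorem 3.15] | Perturbing a pseudo-expectation (Lemma 4) |
| Existence of the envelope | Regular embedding in a C\*-diagonal [6, Theorem 5.7], then a subalgebra and a quotient | Averaging in any faithful representation, then a quotient |
| Uniqueness of the envelope | The minimal C\*-norm theorem [6, Theorem 7.4] | The existence argument, applied in $C_1\oplus C_2$ |

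The main new observation is Lemma 4(ii): in any inclusion, the common kernel of all pseudo-expectations is invariant under normalizers. It leads to Proposition 6, which builds the envelope from *any* cp map that fixes $D$ and has range commuting with $D$. This map need not be faithful or equivariant, and its range need not be commutative. So Proposition 6 also strengthens the minimality statement.

Several auxiliary statements are known, and all are proved below.

- Lemma 1 is essentially in [9], and Lemma 2 consists of standard normalizer computations (compare [6, §2]).
- Lemma 3 and Corollary 5(ii) appear in [7, Proposition 6.11, Theorem 6.5, Corollary 6.7], where the proofs use Frolík decompositions.
- Corollary 5(i) is in [9]. Its proof through Lemma 4(i) adapts an argument of Zarikian for conditional expectations [11, Proposition 3.1].

The idea of obtaining the envelope as a quotient by a left kernel comes from [7]. No result of [6]–[11] is assumed.

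## 2. Standard facts

We use three classical facts.

**(S1) Injective envelopes** ([2], [3]; see [4, §2] and [5, Chapter 15]). The algebra $I=I(D)$ is abelian. It is characterized by two properties.

- It is *injective*: a cp map into $I$, defined on a unital C\*-subalgebra of a C\*-algebra $A$, extends to a cp map on $A$.
- It is *rigid*: the identity is the only cp map $I\to I$ fixing $D$.

Moreover, if $B\supseteq D$ is abelian, the inclusion $D\to I$ extends to a $*$-homomorphism $B\to I$.

**(S2) Multiplicative domains** ([1]; see [5, Chapter 3]). A unital cp map $\Phi$ satisfies $\Phi(a)^*\Phi(a)\le\Phi(a^*a)$. Its multiplicative domain
$$\{b:\ \Phi(ab)=\Phi(a)\Phi(b)\text{ and }\Phi(ba)=\Phi(b)\Phi(a)\text{ for all }a\}$$
is a C\*-algebra containing every self-adjoint $b$ with $\Phi(b^2)=\Phi(b)^2$. In particular, pseudo-expectations are $D$-bimodule maps.

**(S3) Averaging.** If $D\subseteq B(H)$ is a unital abelian C\*-algebra, there is a cp projection of $B(H)$ onto $D'$. It is obtained by averaging $x\mapsto uxu^*$ against an invariant mean on the abelian group of unitaries of $D$.

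## 3. Four lemmas

Throughout this section, $(A,D)$ is an inclusion.

**Lemma 1.**

(i) *Suppose $(A,D)$ has a faithful unique pseudo-expectation and $B$ is a C\*-algebra with $D\subseteq B\subseteq A$. Then $(B,D)$ has a faithful unique pseudo-expectation, and $D\subseteq B$ is essential. This applies in particular to $A=I$.*

(ii) *Suppose $B$ is abelian and $D\subseteq B$ is essential. Then $(B,D)$ has exactly one pseudo-expectation. It is an injective $*$-homomorphism, and it makes $I$ an injective envelope of $B$.*

*Proof.* (i) Every pseudo-expectation on $B$ extends to $A$, which gives the first claim. Let $J$ be an ideal of $B$ with $J\cap D=0$. Then $D$ embeds in $B/J$, so by injectivity some pseudo-expectation on $B$ factors through $B/J$. It is faithful, so $J=0$. For $A=I$, the hypothesis holds by rigidity.

(ii) By (S1) there is a $*$-homomorphism $B\to I$ fixing $D$. It is injective because $D\subseteq B$ is essential. Regard $B\subseteq I$ and apply (i). Finally, $I$ is injective and is rigid over $D$, hence over $B$. ∎

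**Lemma 2.** *Let $v\in N(A,D)$ and $s=v^*v\in D$.*

(i) *There are self-adjoint $e_n\in s^2D$ with $ve_n\to v$.*

(ii) *If $b\in D'\cap A$, then $v^*bv\in D'\cap A$ and $bv\in\overline{v(v^*bv)D}$.*

*Proof.* (i) Put $e_n=ns^2(1+ns^2)^{-1}$. Then $\|v-ve_n\|^2=\|s(1+ns^2)^{-2}\|\le n^{-1/2}$.

(ii) For $d\in D$, the element $b$ commutes with $vdv^*\in D$, so
$$(v^*bv)\,ds=v^*b(vdv^*)v=v^*(vdv^*)bv=sd\,(v^*bv).$$
Thus $v^*bv$ commutes with $sD$, and in particular with each $de_n$. Letting $n\to\infty$ shows that it commutes with $d$.

Also $bvs=b(vv^*)v=v(v^*bv)$. Hence $bve_n\in v(v^*bv)D$, and $bve_n\to bv$. ∎

**Lemma 3.** *If $(A,D)$ is regular, two pseudo-expectations $\Phi,\Psi$ that agree on $D'\cap A$ are equal.*

*Proof.* Let $v\in N(A,D)$, $s=v^*v$ and $z=\Phi(v)-\Psi(v)$. It suffices to show $z=0$. For $d\in D$ put $\delta(d)=v^*dv-sd\in D$. Since $d$ commutes with $vv^*$,
$$v\,\delta(d)=[d,vs].\tag{1}$$
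Both $\Phi$ and $\Psi$ vanish on this commutator, being $D$-bimodule maps into an abelian algebra. So $z\delta(d)=0$.

Let $h\in D\cap\overline{zI}$. Then $\delta(d)h=0$ for all $d$, so (1) gives $vsh\in D'\cap A$. Therefore $zsh=(\Phi-\Psi)(vsh)=0$. By Lemma 2(i), $zh=\lim ze_nh=0$. As $h^*\in\overline{zI}$, it follows that $h^*h=0$.

Thus the ideal $\overline{zI}$ meets $D$ trivially, and $z=0$ by Lemma 1(i). ∎

**Lemma 4.** *Let $K$ be the intersection of the kernels of all pseudo-expectations for $(A,D)$.*

(i) *If all pseudo-expectations agree at $b\in D'\cap A$, then $b$ lies in the multiplicative domain of each of them.*

(ii) *$v^*Kv\subseteq K$ for every $v\in N(A,D)$.*

*Proof.* Fix a pseudo-expectation $\Phi$. Since $I$ is abelian, a cp map into $I$ remains cp when multiplied by a positive element of $I$.

(i) By taking real and imaginary parts and adding scalars, we may assume $b\ge1$. Then
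$$a\longmapsto\Phi(b)^{-1}\,\Phi(b^{1/2}ab^{1/2})$$
is cp and fixes $D$. So it agrees with $\Phi$ at $b$, which says that $\Phi(b^2)=\Phi(b)^2$. Now apply (S2).

(ii) We may assume $\|v\|\le1$. Put $s=v^*v$ and $r=vv^*$. By injectivity, choose cp maps $T,T':I\to I$ with
$$T(d)=vdv^*,\qquad T'(d)=v^*dv\qquad(d\in D).$$
For $d\in D$ we have $T(v^*dv)=r^2d$ and $T'(T(d))=s^2d$. Hence the two cp maps
$$A\ni a\mapsto T(\Phi(v^*av))+(1-r^2)\Phi(a),\qquad I\ni y\mapsto T'(T(y))+(1-s^2)y$$
both fix $D$.

Let $k\in K$ and $y=\Phi(v^*kv)$. The first map is a pseudo-expectation, so it vanishes at $k$. Since $\Phi(k)=0$, this gives $T(y)=0$. The second map is the identity by rigidity, so $s^2y=T'(T(y))=0$. By Lemma 2(i),
$$y=\lim\Phi(v^*kve_n)=\lim ye_n=0.$$
As $\Phi$ was arbitrary, $v^*kv\in K$. ∎

**Corollary 5.** *Suppose $(A,D)$ has exactly one pseudo-expectation $\Phi$.*

(i) *If $\Phi$ is faithful, its restriction to $D'\cap A$ is an injective $*$-homomorphism. In particular $D'\cap A$ is abelian.*

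(ii) *If $(A,D)$ is regular, then $L_\Phi=\{a:\Phi(a^*a)=0\}$ is an ideal with $L_\Phi\cap D=0$. The inclusion $(A/L_\Phi,D)$ is regular and has a faithful unique pseudo-expectation, induced by $\Phi$.*

*Proof.* Part (i) is immediate from Lemma 4(i).

For (ii), $L_\Phi$ is a closed left ideal meeting $D$ trivially. Here $K=\ker\Phi$, so Lemma 4(ii) gives $L_\Phi v\subseteq L_\Phi$ for every normalizer $v$. By regularity, $L_\Phi$ is two-sided.

By the Schwarz inequality, $\Phi$ vanishes on $L_\Phi$. It therefore induces a pseudo-expectation on $A/L_\Phi$, which is faithful by the definition of $L_\Phi$. Every pseudo-expectation on $A/L_\Phi$ pulls back to $\Phi$, so there is only one. The quotient is regular because the quotient map preserves normalizers. ∎

## 4. The construction

**Proposition 6.** *Let $(C,D)$ be a regular inclusion with a faithful unique pseudo-expectation $E$. Let $A\supseteq C$ be a C\*-algebra with the same unit, and let $P:C\to D'\cap A$ be a cp map fixing $D$. Put $B=C^*(P(C))$ and assume $A=C^*(C\cup B)$. Then:*

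(i) *$(A,D)$ is regular and has exactly one pseudo-expectation $\Phi$. Moreover, $\Phi(A)=\Phi(B)$.*

(ii) *$L_\Phi$ is an ideal with $L_\Phi\cap C=0$. If $q:A\to A/L_\Phi$ is the quotient map, then $(q(A),q(B),q|_C)$ is a Cartan envelope of $(C,D)$.*

*Proof.* (i) Let $\Phi$ be any pseudo-expectation for $(A,D)$. Both $\Phi|_C$ and $\Phi\circ P$ are pseudo-expectations for $(C,D)$, so
$$\Phi(c)=E(c)=\Phi(P(c))\qquad(c\in C).\tag{2}$$
With $K\subseteq A$ as in Lemma 4, put
$$S=(C+K)\cap(D'\cap A),\qquad Z=C^*(S).$$
The space $S$ is self-adjoint. By (2), $P(c)-c\in K$, so $D\subseteq P(C)\subseteq S$.

Every pseudo-expectation sends an element $c+k$ of $S$ to $E(c)$. By Lemma 4(i), $Z$ lies in the multiplicative domain of $\Phi$. The $*$-homomorphism $\Phi|_Z$ is determined by its values on $S$, so it does not depend on $\Phi$. Also
$$\Phi(Z)=C^*(E(C))=\Phi(B).\tag{3}$$

We claim that
$$A=\overline{\operatorname{span}}\,\{vz:\ v\in N(C,D),\ z\in Z\}.\tag{4}$$
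Let $v\in N(C,D)$. By Lemmas 2(ii) and 4(ii), $v^*Sv\subseteq S$. So for $b\in S$, Lemma 2(ii) gives
$$bv\in\overline{v(v^*bv)D}\subseteq\overline{vZ}.$$
Thus $\overline{vZ}$ is invariant under left multiplication by $S$, and hence by $Z$. The right side of (4) is therefore invariant under left multiplication by $B\subseteq Z$. It is also invariant under left multiplication by $N(C,D)$, and hence by $C$. Since it contains $1$, it equals $A$.

Now $\Phi(vz)=E(v)\Phi(z)$ does not depend on $\Phi$. By (4), $\Phi$ is unique, and by (3), $\Phi(A)=\Phi(B)$. Finally, $Z$ is spanned by its unitaries, which commute with $D$ and so normalize it. Hence (4) shows that $(A,D)$ is regular.

(ii) By Corollary 5(ii), $L_\Phi$ is an ideal, and $(q(A),D)$ is a regular inclusion with a faithful unique pseudo-expectation $\bar\Phi$, where $\bar\Phi q=\Phi$. Since $\Phi|_C=E$ is faithful, $L_\Phi\cap C=0$.

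Let $R=D'\cap q(A)$. By Corollary 5(i), $R$ is abelian and $\bar\Phi|_R$ is an injective $*$-homomorphism. We have $q(B)\subseteq R$, and $\bar\Phi(q(B))=\bar\Phi(q(A))$ by part (i). Injectivity forces
$$R=q(B),\qquad\bar\Phi(R)=\bar\Phi(q(A)).$$
We can now check the definition of a Cartan envelope.

- $R$ is maximal abelian, because anything commuting with $R$ commutes with $D$.
- By Lemma 2(ii), $N(q(A),D)\subseteq N(q(A),R)$. So the inclusion $(q(A),R)$ is regular, and so is the monomorphism $q|_C$.
- $\mathbb E=(\bar\Phi|_R)^{-1}\circ\bar\Phi$ is a faithful conditional expectation of $q(A)$ onto $R$.
- By (2), $\mathbb E(q(c))=q(P(c))$ for $c\in C$. So $R=C^*(\mathbb E(q(C)))$ and $q(A)=C^*(q(C)\cup R)$.
- $D\subseteq R$ is essential by Lemma 1(i). ∎

## 5. Proof of the theorem

**(b)⇒(c).** By Corollary 5(i), $D^c$ is abelian. By Lemma 1(i), $D\subseteq D^c$ and $D\subseteq C$ are essential. Hence $D^c\subseteq C$ is essential too.

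**(c)⇒(b).** By Lemma 1(ii), $(D^c,D)$ has exactly one pseudo-expectation, and it is faithful. By Lemma 3, $(C,D)$ has exactly one pseudo-expectation $E$. By Corollary 5(ii), $L_E$ is an ideal. It meets $D^c$ trivially, so it is zero. Thus $E$ is faithful.

**(a)⇒(b).** Let $(C_1,D_1)$ be a Cartan envelope, with $C\subseteq C_1$. By Lemma 1(ii), we may regard $D\subseteq D_1\subseteq I=I(D_1)$, and every pseudo-expectation $\Phi$ for $(C_1,D)$ fixes $D_1$.

Thus $\Phi$ and $\mathbb E_1$ are pseudo-expectations for the regular inclusion $(C_1,D_1)$, and they agree on $D_1'\cap C_1=D_1$. By Lemma 3, $\Phi=\mathbb E_1$. So $(C_1,D)$ has a faithful unique pseudo-expectation. By Lemma 1(i), so does $(C,D)$.

**(b)⇒(a).** Represent $C$ faithfully and unitally on a Hilbert space $H$. Let $P$ be the restriction to $C$ of a cp projection $B(H)\to D'$, given by (S3). Apply Proposition 6 to $A=C^*(C\cup P(C))$.

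**Minimality.** Given a Cartan package, identify $C$ with $\alpha(C)$. Apply Proposition 6 with $A=C_1$ and $P=\mathbb E_1|_C$, so that $B=D_1$. The ideal $J=L_\Phi$ has the required properties.

**Uniqueness.** Let $\mathbb E_j:C_j\to D_j$ be the conditional expectations. By Lemma 1(ii), there are injective $*$-homomorphisms $u_j:D_j\to I$ with $u_j\alpha_j|_D=\mathrm{id}_D$. Embed $C$ in $C_1\oplus C_2$ by $\alpha_1\oplus\alpha_2$, and put
$$P(c)=\big(\mathbb E_1\alpha_1(c),\ \mathbb E_2\alpha_2(c)\big),\qquad B=C^*(P(C)),\qquad A=C^*(C\cup B).$$
The coordinate maps $\pi_j:A\to C_j$ satisfy $\pi_j(A)=C_j$, $\pi_j(B)=D_j$ and $\pi_j|_C=\alpha_j$.

Each $u_j\mathbb E_j\pi_j$ is a pseudo-expectation for $(A,D)$. By Proposition 6(i), both equal the same map $\Phi$. Since $u_j\mathbb E_j$ is faithful,
$$\ker\pi_1=L_\Phi=\ker\pi_2.$$
So $\psi\pi_1=\pi_2$ defines a $*$-isomorphism $\psi:C_1\to C_2$ with $\psi\alpha_1=\alpha_2$. It maps $D_1$ onto $D_2$, so it is regular.

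Let $\psi'$ be any regular $*$-isomorphism with $\psi'\alpha_1=\alpha_2$. Then $\psi'(D_1)\subseteq D_2$, and $u_2\psi'|_{D_1}$ is a pseudo-expectation for $(D_1,\alpha_1(D))$. By Lemma 1(ii) it equals $u_1$, and the same holds for $\psi$. Since $u_2$ is injective, $\psi'$ and $\psi$ agree on $D_1$. They also agree on $\alpha_1(C)$, and these two algebras generate $C_1$. Hence $\psi'=\psi$. ∎
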